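\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\ap}{ap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title{The Littlewood--Offord problem for definable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We find the asymptotic answer to the o-minimal Littlewood--Offord problem of Fox, Kwan and Spink. Let $S\subset\R^{d}$ be definable in an o-minimal structure and contain no line segment, and let $q$ be the largest number of points of $S$ in an arithmetic progression. Then the largest probability with which a random signed sum of $n$ nonzero vectors lands in a translate of $S$ is $(q+o(1))\sqrt{2/(\pi n)}$. The previous upper bound was $n^{-1/2+o(1)}$. We also extend the small ball inequality of Hal\'{a}sz from points to all definable sets. Both proofs partition the cube into products of chains.
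\end{abstract}

\section{Introduction}

Given vectors $a_{1},\dots,a_{n}\in\R^{d}$ and $\xi\in\R^{n}$, write $X(\xi)=\xi_{1}a_{1}+\dots+\xi_{n}a_{n}$. Unless stated otherwise, $X=X(\xi)$ for a uniformly random $\xi\in\{-1,1\}^{n}$. For $S\subset\R^{d}$, let
$$\rho_{n}(S)=\sup\PP(x+X\in S),$$
where the supremum is over all $x\in\R^{d}$ and all nonzero $a_{1},\dots,a_{n}\in\R^{d}$. Erd\H{o}s \cite{E} deduced from Sperner's theorem that if $S$ is a point, then $\rho_{n}(S)=2^{-n}\binom{n}{\lfloor n/2\rfloor}\sim\sqrt{2/(\pi n)}$. At the other extreme, $\rho_{n}(S)=1$ if $S$ contains a line segment. Fox, Kwan and Spink \cite{FKS} showed that all remaining sets of tame geometry behave almost like a point.

\begin{theorem}[Fox, Kwan, Spink \cite{FKS}]\label{thm:fks}
If $S\subset\R^{d}$ is definable in an o-minimal structure and contains no line segment, then $\rho_{n}(S)\leq n^{-1/2+o(1)}$.
\end{theorem}

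Their work leaves open whether the error term in the exponent is needed. We remove it, and we determine the leading constant for every such $S$.

First, we recall the terminology. An \emph{o-minimal structure} specifies for each $d$ a Boolean algebra of subsets of $\R^{d}$, called \emph{definable} sets. These must include the real algebraic sets and be closed under products and coordinate projections, and every definable subset of $\R$ must be a finite union of points and intervals. The semialgebraic sets form such a structure. By a theorem of Wilkie \cite{W}, so do the sets that can be defined using polynomials and the exponential function. We fix one structure throughout. A \emph{definable family} consists of the fibres $Z_{t}=\{y:(t,y)\in Z\}$, $t\in\R^{p}$, of a definable set $Z\subset\R^{p}\times\R^{d}$. Finally, let
$$\ap(S)=\max\{|S\cap(x+\Z v)|:x,v\in\R^{d},\ v\neq0\}.$$
If $S$ is definable and has no segment, then it meets lines in boundedly many points, so $\ap(S)$ is finite.

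Our main result is the following.

\begin{theorem}\label{thm:main}
Let $S\subset\R^{d}$ be a definable set containing no line segment. There exist $C,\gamma>0$ such that for every $n$,
$$\left|\rho_{n}(S)-\ap(S)\sqrt{\frac{2}{\pi n}}\right|\leq Cn^{-1/2-\gamma}.$$
Moreover, if $a_{1},\dots,a_{n}$ are nonzero and $\PP(x+X\in S)>Cn^{-1/2-\gamma}$ for some $x$, then all but at most $n^{1-\gamma}$ of the $a_{i}$ are integer multiples of a single vector.
\end{theorem}

On the way, we prove a bound that improves with the codimension of $S$ and also covers its neighbourhoods. Say that $a_{1},\dots,a_{n}$ are \emph{$b$-spread}, where $b\geq1$, if for every unit vector $e$ at least $b$ indices $i$ satisfy $|\langle a_{i},e\rangle|\geq1$.

\begin{theorem}\label{thm:tube}
Let $\cS$ be a definable family of subsets of $\R^{d}$. There exists $C$ such that the following holds. Let $S\in\cS$ have dimension $\ell$, let $a_{1},\dots,a_{n}$ be $b$-spread, and let $\xi$ be uniform on $\Lambda^{n}$, where $\Lambda$ is a set of $k\geq2$ integers. Then for every $x\in\R^{d}$ and $r\geq0$,
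$$\PP\big(\dist(x+X(\xi),S)\leq r\big)\leq C\left(\frac{1+r}{k\sqrt{b}}\right)^{d-\ell}.$$
\end{theorem}

The order of this bound is attained, for $r\leq k\sqrt{b}$, when $S$ is a coordinate subspace, $\Lambda=[k]$, and the $a_{i}$ are $b$ copies of each standard basis vector, multiplied by $\sqrt{d}$. When $S$ is a point and $\Lambda=\{-1,1\}$, we recover the inequality of Hal\'{a}sz \cite{H}. Vectors that contain $b$ disjoint bases become $b$-spread after a dilation, so for them $\PP(X\in S)=O(b^{-(d-\ell)/2})$.

The closest earlier work is that of Grebennikov and Kwan \cite{GK}, who reduce such questions to counting lattice points. They proved $\rho_{n}(S)=O(n^{-1/2})$ for semialgebraic sets without segments, and for sets in convex position, where they also found the sharp constant. In addition, they obtained the bound $O(b^{-(d-\ell)/2})$ for algebraic varieties, confirming a conjecture of Kwan and Sauermann \cite{KS}. Very recently, Grebennikov \cite{G} proved the optimal bound in the polynomial Littlewood--Offord problem, including a small ball version. None of these statements covers, for example, the saddle surface $y_{3}=e^{y_{1}}-\cosh y_{2}$. As far as we know, the constant in Theorem \ref{thm:main} and the general case $r>0$ of Theorem \ref{thm:tube} are new even for algebraic sets.

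Our method comes from Tomon's bound on families with a forbidden induced subposet \cite{T}. He splits the coordinates into blocks and partitions the points of each block into chains. The products of these chains are low dimensional grids that partition the whole space, and the family is estimated in each grid separately. (With two blocks, this device goes back to Katona \cite{Ka} and Kleitman \cite{Kl}.) We apply it twice. In Section \ref{sect:flat}, we cut $S$ into boundedly many nearly flat pieces. In Section \ref{sect:grids}, we find for each piece a partition into grids that cross it transversally, which gives Theorem \ref{thm:tube} and the bound $\rho_{n}(S)=O(n^{-1/2})$. In Section \ref{sect:cubes}, a second partition into grids gains a further factor unless some vector is repeated many times. Theorem \ref{thm:main} is deduced in Section \ref{sect:thm}, and Section \ref{sect:distinct} discusses what might be true for distinct vectors.

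\section{Decomposition into flat sets}\label{sect:flat}

We use the following standard facts, see \cite{D,DM}. A set described by a first order formula in terms of definable sets is definable. Every definable set can be partitioned into finitely many definable $C^{2}$ cells, which are embedded submanifolds, and its \emph{dimension} is the largest dimension of a cell. A definable subset of $\R^{d}$ has dimension $d$ only if it has nonempty interior. The nonempty fibres of a $C^{2}$ cell in $\R^{p}\times\R^{d}$ are $C^{2}$ cells of a common dimension. Consequently, the members of a definable family are unions of boundedly many cells.

We also need one deeper result, the quasi-convex decomposition theorem with parameters.

\begin{theorem}[Kurdyka, Parusi\'{n}ski \cite{KP}]\label{thm:kp}
For every $d$ there exists $M=M(d)$ such that every definable set $Z\subset\R^{p}\times\R^{d}$ can be partitioned into finitely many definable sets $B$ with the following property. For every $t\in\R^{p}$, any two points $y,z\in B_{t}$ are joined in $B_{t}$ by a piecewise $C^{1}$ arc of length at most $M|y-z|$.
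\end{theorem}

Say that $D\subset\R^{d}$ is \emph{$\epsilon$-flat along} a linear subspace $V$ if $\dist(y-z,V)\leq\epsilon|y-z|$ for all $y,z\in D$.

\begin{corollary}\label{cor:flat}
Let $\cS$ be a definable family of subsets of $\R^{d}$, let $\ell<d$ and let $\epsilon>0$. There exists $N$ such that every $S\in\cS$ of dimension at most $\ell$ is a union of at most $N$ sets, each of which is $\epsilon$-flat along some $\ell$-dimensional subspace.
\end{corollary}

\begin{proof}
Partition the set defining $\cS$ into cells. It is enough to treat one cell $Z$ whose fibres have dimension at most $\ell$. By compactness, there is a finite list of $\ell$-dimensional subspaces such that for every subspace $E$ of dimension at most $\ell$, some $V$ on the list satisfies
$$\dist(v,V)\leq\frac{\epsilon}{M}|v|\quad\mbox{for all }v\in E.$$
Classify the points $(t,y)\in Z$ by the first $V$ that works for the tangent space of $Z_{t}$ at $y$. The classes are definable, so we can apply Theorem \ref{thm:kp} to each of them.

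Let $B$ be one of the resulting sets, and let $V$ be the subspace of its class. Join $y,z\in B_{t}$ by an arc in $B_{t}$ of length at most $M|y-z|$. The velocity of the arc is tangent to $Z_{t}$. Integrating its component orthogonal to $V$ gives $\dist(y-z,V)\leq\epsilon|y-z|$.
\end{proof}

It is important that $N$ is uniform in the family. All affine images of $S$ belong to one definable family, so we may choose coordinates to suit the vectors $a_{i}$ before cutting $S$.

\section{Transversal grids}\label{sect:grids}

We order $\Lambda^{m}$ pointwise. By the theorem of de Bruijn, Tengbergen and Kruyswijk \cite{BTK} and the standard estimate for the largest level (see \cite{A}), if $|\Lambda|=k\geq2$, then $\Lambda^{m}$ can be partitioned into at most $C_{0}k^{m-1}/\sqrt{m}$ chains, where $C_{0}$ is an absolute constant. For $k=2$, there is a partition into
\begin{equation}\label{eq:binom}
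\binom{m}{\lfloor m/2\rfloor}\leq2^{m}\sqrt{\frac{2}{\pi m}}
\end{equation}
\emph{symmetric chains}, each of which has one point on each of the levels $j,j+1,\dots,m-j$ for some $j$.

The next lemma selects the blocks. The map $T$ in it is a regularized form of the radial isotropic position of Barthe \cite{B} and Forster \cite{F}. Similar equations define the robust scatter estimators of Maronna \cite{M}.

\begin{lemma}\label{lem:blocks}
For every $d$ there exist $\delta,\kappa\in(0,1)$ such that for all $b$-spread vectors $a_{1},\dots,a_{n}\in\R^{d}$ there is an invertible linear map $T$ with $\|T\|\leq1$ and the following property. For every subspace $V$ of codimension $g\geq1$, there are disjoint sets $I_{1},\dots,I_{g}\subset[n]$, each of size at least $\delta b$, such that
\begin{equation}\label{eq:trans}
\dist(TX(\tau),V)\geq\kappa\max\{|TX(\tau)|,\|\tau\|_{1}\}
\end{equation}
whenever $\tau\in\R^{n}$ vanishes outside $I_{1}\cup\dots\cup I_{g}$ and is nonnegative or nonpositive on each $I_{j}$.
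\end{lemma}

\begin{proof}
Let $m=\lceil b/d\rceil$. We select $m$ disjoint bases from the $a_{i}$, always taking $d$ unused vectors whose determinant has the largest absolute value. Fewer than $b$ vectors have been used before each step, so for every unit vector $e$, some unused vector $a$ has $|\langle a,e\rangle|\geq1$. In particular, the selected vectors do form a basis. By Cramer's rule, the coordinates of $a$ in this basis lie in $[-1,1]$. Hence, for every unit vector $e$, each of the $m$ bases has a member $a_{i}$ with $|\langle a_{i},e\rangle|\geq1/d$. Let $J$ be the set of the $dm$ selected indices.

On positive definite matrices $Q$, consider the function
$$\frac{4d}{m}\sum_{i\in J}\log(1+\langle Qa_{i},a_{i}\rangle)+\tr Q-\log\det Q.$$
It tends to infinity when an eigenvalue of $Q$ tends to $0$ or $\infty$, so it has a minimum. There its gradient vanishes, that is,
$$\frac{4d}{m}\sum_{i\in J}\frac{a_{i}a_{i}^{\top}}{1+\langle Qa_{i},a_{i}\rangle}+\mathrm{Id}=Q^{-1}.$$
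Set $T=Q^{1/2}$, $\lambda_{i}=\sqrt{1+|Ta_{i}|^{2}}$ and $u_{i}=Ta_{i}/\lambda_{i}$. Then $\lambda_{i}\geq1$ and $|u_{i}|\leq1$. Multiplying by $T$ on both sides, we get
\begin{equation}\label{eq:iso}
\frac{4d}{m}\sum_{i\in J}u_{i}u_{i}^{\top}+T^{2}=\mathrm{Id}.
\end{equation}
Thus $\|T\|\leq1$. Taking traces gives $\sum_{i\in J}|u_{i}|^{2}\leq m/4$, so at most $m/2$ indices $i\in J$ have $|Ta_{i}|\geq1$.

We claim that $\sum_{i\in J}\langle u_{i},e\rangle^{2}\geq m/(8d^{2})$ for every unit vector $e$. If $|Te|^{2}\leq1/2$, this follows from (\ref{eq:iso}). Otherwise, each basis has a member with $\langle Ta_{i},e\rangle^{2}=\langle a_{i},Te\rangle^{2}\geq1/(2d^{2})$. At least $m/2$ of these members have $\lambda_{i}^{2}\leq2$, which proves the claim. Let $\alpha=1/(4d^{3/2})$. The terms with $|\langle u_{i},e\rangle|<\alpha$ contribute at most $m/(16d^{2})$ to the sum, and no term exceeds $1$. Therefore, at least $m/(16d^{2})$ indices $i\in J$ satisfy $|\langle u_{i},e\rangle|\geq\alpha$.

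Let $\kappa=\alpha^{d}/(2d)$, and cover the unit ball by $L=L(d)$ sets of diameter at most $\kappa$. Given $V$, we choose sets $I_{j}$ and vectors $v_{j}$ for $j=1,\dots,g$ in turn. Take a unit vector $e$ orthogonal to $V+\spn(v_{1},\dots,v_{j-1})$. There is a set $I_{j}\subset J$ of size at least $m/(16d^{2}L)$ such that the vectors $u_{i}$, $i\in I_{j}$, satisfy $|\langle u_{i},e\rangle|\geq\alpha$ and are within distance $\kappa$ of each other. Let $v_{j}$ be one of them. An index $i$ in an earlier set has $|\langle u_{i},e\rangle|\leq\kappa<\alpha$, so the sets are disjoint. Their sizes are at least $\delta b$, where $\delta=1/(16d^{3}L)$.

The projections of $v_{1},\dots,v_{g}$ to $V^{\perp}$ have length at most $1$ and span a parallelepiped of volume at least $\alpha^{g}$. By Cramer's rule, all real $t_{1},\dots,t_{g}$ satisfy
$$\dist\Big(\sum_{j}t_{j}v_{j},V\Big)\geq\alpha^{g}\max_{j}|t_{j}|\geq2\kappa\sum_{j}|t_{j}|.$$
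Given $\tau$, take $t_{j}=\sum_{i\in I_{j}}\tau_{i}\lambda_{i}$. By the sign condition, $t=\sum_{j}|t_{j}|$ equals $\sum_{i}|\tau_{i}|\lambda_{i}$. As $TX(\tau)=\sum_{i}\tau_{i}\lambda_{i}u_{i}$, we have $t\geq\max\{|TX(\tau)|,\|\tau\|_{1}\}$ and $|TX(\tau)-\sum_{j}t_{j}v_{j}|\leq\kappa t$. Hence $\dist(TX(\tau),V)\geq\kappa t$, which gives (\ref{eq:trans}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tube}]
We may assume that $g=d-\ell\geq1$. Let $T$ be given by Lemma \ref{lem:blocks}. The set $T(S-x)$ has dimension $\ell$ and lies in a definable family that depends only on $\cS$. By Corollary \ref{cor:flat}, it is a union of at most $N=N(\cS)$ sets, each $(\kappa/2)$-flat along a subspace of codimension $g$. If $\dist(x+X(\xi),S)\leq r$, then $TX(\xi)$ is within distance $r+1$ of a point of one of these sets. Fix one such set $D$, with subspace $V$, and let $F$ be the set of the corresponding $\xi\in\Lambda^{n}$.

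Let $I_{1},\dots,I_{g}$ be the blocks that Lemma \ref{lem:blocks} assigns to $V$, and partition each $\Lambda^{I_{j}}$ into at most $C_{0}k^{|I_{j}|-1}/\sqrt{\delta b}$ chains. Choosing one chain for each block and fixing all coordinates outside the blocks defines a \emph{grid}. The grids partition $\Lambda^{n}$, and their number is at most
$$k^{n}\left(\frac{C_{0}}{k\sqrt{\delta b}}\right)^{g}.$$

Suppose that $\xi,\xi'\in F$ lie in the same grid. Then (\ref{eq:trans}) applies to $\tau=\xi-\xi'$. Also, $z=TX(\tau)$ can be written as $y-y'+w$ with $y,y'\in D$ and $|w|\leq2(r+1)$. Therefore,
$$\dist(z,V)\leq\frac{\kappa}{2}|y-y'|+|w|\leq\frac{\kappa}{2}|z|+2|w|\leq\frac{1}{2}\dist(z,V)+4(r+1).$$
So $\dist(z,V)\leq8(r+1)$, and (\ref{eq:trans}) gives $\|\xi-\xi'\|_{1}\leq8(r+1)/\kappa$. The sum of the coordinates is a strictly increasing integer along a chain, so every grid contains at most $(17(r+1)/\kappa)^{g}$ points of $F$. Summing over the grids and over the sets $D$ finishes the proof.
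\end{proof}

For sets without segments, no assumption on the span of the vectors is needed. We record the conclusion in a form that we can use again.

\begin{corollary}\label{cor:antichain}
Let $S\subset\R^{d}$ be definable and contain no line segment. There exist $N,\delta'>0$ such that for all nonzero $a_{1},\dots,a_{n}$ and all $x$, there are a set $I\subset[n]$ with $|I|\geq\delta'n$, a point $x'$ and an antichain $\cA\subset\{-1,1\}^{I}$ satisfying
$$x'+\sum_{i\in I}\xi_{i}a_{i}\in S\mbox{ for all }\xi\in\cA,\qquad\mbox{and}\qquad\PP(x+X\in S)\leq N\frac{|\cA|}{2^{|I|}}.$$
\end{corollary}

\begin{proof}
We may assume that the probability is positive. Among the nonzero subspaces $W$ that contain at least $n\dim W/d$ of the $a_{i}$, choose one of the smallest dimension $m$. A hyperplane of $W$ contains at most $n(m-1)/d$ of the $a_{i}$. Hence, for every unit vector $e\in W$, at least $b=\lceil n/d\rceil$ of the vectors $a_{i}\in W$ have $\langle a_{i},e\rangle\neq0$. The $b$-th largest of the numbers $|\langle a_{i},e\rangle|$, $a_{i}\in W$, is then a positive continuous function of $e$. After dilating $S$, $x$ and the vectors, we may therefore assume that the vectors in $W$ are $b$-spread in $W$. The constants below do not depend on the dilation.

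By averaging, we can fix the signs of the vectors outside $W$ without decreasing the probability. Discard these vectors and absorb their sum into $x$. Identify $W$ with $\R^{m}$, and let $T$, $\delta$ and $\kappa$ be given by Lemma \ref{lem:blocks}. The set $T((S-x)\cap W)$ contains no segment, so its dimension is at most $m-1$. It belongs to the definable family of preimages of the original set $S$ under affine maps $\R^{m}\to\R^{d}$. By Corollary \ref{cor:flat}, it is a union of at most $N=N(S)$ sets, each $(\kappa/2)$-flat along a hyperplane. Choose the set $D$ among them that maximizes $\PP(TX\in D)$. Let $V$ be its hyperplane, and let $I$ be the single block that Lemma \ref{lem:blocks} assigns to $V$. Then $|I|\geq\delta n/d$.

Fix the signs outside $I$ without decreasing $\PP(TX\in D)$, and let $\cA$ consist of the sign patterns on $I$ for which $TX\in D$. If $\xi<\xi'$ were both in $\cA$, then $z=TX(\xi'-\xi)$ would satisfy $\dist(z,V)\leq\kappa|z|/2$. But by (\ref{eq:trans}), $\dist(z,V)$ is positive and at least $\kappa|z|$. So $\cA$ is an antichain.
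\end{proof}

Together with Sperner's theorem, this already gives
\begin{equation}\label{eq:order}
\rho_{n}(S)=O(n^{-1/2}).
\end{equation}

\section{Antichains without cubes}\label{sect:cubes}

An \emph{$h$-cube} is a set of the form $\{y\pm v_{1}\pm\dots\pm v_{h}\}$, where all choices of signs are taken and $v_{1},\dots,v_{h}$ are nonzero. If $S$ contains an $h$-cube, then $\rho_{h}(S)=1$. So by (\ref{eq:order}), a definable set without segments contains no $h$-cube for some $h$.

We now show that this rules out a large antichain in Corollary \ref{cor:antichain}, unless some vector is repeated many times. We partition into grids again and divide each grid into small cells. Few cells meet the antichain, and a typical cell contains few of its points. Counting by cells in this way follows the proof of the theorem of Marcus and Tardos \cite{MT,KM}, which is the estimate that Tomon applies in each grid.

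\begin{lemma}\label{lem:cubes}
For every $h$ there exist $C,c>0$ such that the following holds. Suppose that no vector occurs more than $\mu$ times among $a_{1},\dots,a_{n}$. If $\cA\subset\{-1,1\}^{n}$ is an antichain and $X(\cA)$ contains no $h$-cube, then
$$|\cA|\leq C\left(\frac{\mu}{n}\right)^{c}\frac{2^{n}}{\sqrt{n}}.$$
\end{lemma}

\begin{proof}
By Sperner's theorem, we may assume that $n/\mu$ is large in terms of $h$. Let $q=\lfloor\log_{3}(n/\mu)/(2h)\rfloor$ and $K=hq$, so that $3^{K}\leq\sqrt{n/\mu}$. Let $s$ be the largest odd integer with $s\leq n/K$. Then $s\geq n/(2K)$.

Take $K$ disjoint blocks of $s$ coordinates, and partition the cube of each block into symmetric chains. As before, choosing a chain for each block and fixing the other coordinates defines a grid. Since $s$ is odd, every chain has even size, and we cut it into consecutive pairs. This divides the grids into \emph{cells}, each a product of $K$ pairs. A cell is a $K$-dimensional subcube of $\{-1,1\}^{n}$, with one free coordinate in each block.

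First, we count the cells that meet $\cA$. Number the pairs of each chain from the bottom, so that the cells of a grid are indexed by $K$-tuples $p$ of positive integers. Every point of the cell $p$ lies strictly below every point of the cell $p+(t,\dots,t)$ for $t\geq1$. Hence, $\cA$ meets at most one cell on each diagonal of this form. The first cell of a diagonal uses the lowest pair of a chain in at least one block. In each block, $\binom{s}{\lfloor s/2\rfloor}$ of the $2^{s-1}$ pairs are lowest. By (\ref{eq:binom}), the proportion of all cells that meet $\cA$ is at most
$$\frac{2K}{\sqrt{s}}\leq\frac{3K^{3/2}}{\sqrt{n}}.$$

Call a cell with free coordinates $i_{1},\dots,i_{K}$ \emph{good} if $\sum_{j}\epsilon_{j}a_{i_{j}}\neq0$ for every nonzero $\epsilon\in\{-1,0,1\}^{K}$. Then $X$ is injective on the cell. Let $\beta$ be the density of $\cA$ in a good cell. We bound $\beta$ by the usual argument for complete multipartite hypergraphs \cite{E2}, which is also the decoupling step of \cite{FKS}. Write the cell as $U_{1}\times\dots\times U_{h}$, where each $U_{j}$ is a $q$-dimensional cube, and pick $y_{j},y_{j}'\in U_{j}$ uniformly and independently. By $h$ applications of the Cauchy--Schwarz inequality, the product $\{y_{1},y_{1}'\}\times\dots\times\{y_{h},y_{h}'\}$ lies in $\cA$ with probability at least $\beta^{2^{h}}$. If $y_{j}\neq y_{j}'$ for all $j$, then $X$ maps this product onto an $h$-cube. Therefore $\beta^{2^{h}}\leq h2^{-q}$, which gives $\beta\leq2\cdot2^{-q/2^{h}}$. We conclude that the number of points of $\cA$ in good cells is at most
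\begin{equation}\label{eq:good}
6K^{3/2}\,2^{-q/2^{h}}\frac{2^{n}}{\sqrt{n}}.
\end{equation}

It remains to choose the cells so that many points of $\cA$ lie in good ones. Apply a uniformly random permutation $\pi$ of the coordinates to the whole construction. The bound (\ref{eq:good}) holds for every $\pi$. Call $\xi$ \emph{balanced} if between $n/3$ and $2n/3$ of its coordinates are positive. Fix a balanced $\xi$, condition on the point $\zeta$ that $\pi$ carries to $\xi$, and let $i_{1},\dots,i_{K}$ be the free coordinates of the original cell of $\zeta$. Now $\pi$ is uniform among the permutations that map the positive coordinates of $\zeta$ onto those of $\xi$. So each $\pi(i_{j})$, given the other $K-1$ images, is uniform on a set of at least $n/3-K\geq n/4$ indices. Any fixed nontrivial relation $\sum_{j}\epsilon_{j}a_{\pi(i_{j})}=0$ thus has probability at most $4\mu/n$. The cell of $\xi$ fails to be good with probability at most $3^{K}\cdot4\mu/n\leq1/2$.

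Hence, for some $\pi$, at least half of the balanced points of $\cA$ lie in good cells. By Hoeffding's inequality, at most $2e^{-n/18}2^{n}$ points are not balanced, so
$$\frac{|\cA|}{2^{n}}\leq\frac{12K^{3/2}\,2^{-q/2^{h}}}{\sqrt{n}}+2e^{-n/18}.$$
Both $K$ and $q$ are of order $\log(n/\mu)$, and $\mu\geq1$, so the lemma follows.
\end{proof}

\begin{corollary}\label{cor:mult}
Let $S\subset\R^{d}$ be definable and contain no line segment. There exist $C$ and $c\in(0,1/2]$ such that if $a_{1},\dots,a_{n}$ are nonzero and no vector occurs more than $\mu$ times among them, then for every $x$,
$$\PP(x+X\in S)\leq C\left(\frac{\mu}{n}\right)^{c}\frac{1}{\sqrt{n}}.$$
\end{corollary}

\begin{proof}
Take $I$ and $\cA$ from Corollary \ref{cor:antichain}. The signed sums given by $\cA$ lie in a translate of $S$, so they contain no $h$-cube for some $h=h(S)$. Apply Lemma \ref{lem:cubes} to the vectors $a_{i}$, $i\in I$. We may assume that $\mu\leq n$, so we are free to decrease $c$.
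\end{proof}

\section{Proof of the main theorem}\label{sect:thm}

In this section, $S$ is a definable set without segments, and implied constants depend only on $S$. One more estimate is required, for vectors that occur many times. It rests on the argument of Jarn\'{i}k \cite{J} for lattice points on convex curves.

\begin{lemma}\label{lem:two}
Let $a,a'$ be nonzero vectors such that $a'$ is not a rational multiple of $a$. Let $Y$ and $Y'$ be independent sums of $m$ random signs. Then $\PP(x+Ya+Y'a'\in S)=O(m^{-3/5})$, uniformly in $x$, $a$ and $a'$.
\end{lemma}

\begin{proof}
Let $Z=\{(u,v)\in\R^{2}:x+ua+va'\in S\}$. We show that $Z$ has $O(R^{2/3})$ integer points in $[-R,R]^{2}$ for every $R\geq1$. If $a$ and $a'$ are parallel, then distinct integer points of $Z$ give distinct points of $S$ on a line, so there are only $O(1)$ of them.

Otherwise, $Z$ contains no segment. The sets $Z$ form a definable family, so $Z$ is a union of $O(1)$ points and graphs of $C^{2}$ functions on intervals. The sign of the second derivative is definable as well, and the second derivative cannot vanish on an interval. After subdividing each graph into $O(1)$ parts, we may thus assume that every function is strictly convex or strictly concave. List the integer points of one graph in $[-R,R]^{2}$ from left to right. The differences of consecutive points are distinct integer vectors of total length $O(R)$. Any $t$ distinct nonzero integer vectors in the plane have total length $\Omega(t^{3/2})$, so the graph has $O(R^{2/3})$ integer points in the square.

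Take $R=\sqrt{m}\log m$, where we may assume that $m$ is large. By (\ref{eq:binom}), each value of $(Y,Y')$ has probability at most $1/m$. By Hoeffding's inequality, $(Y,Y')$ falls outside the square with probability at most $4e^{-(\log m)^{2}/2}$. The required probability is therefore $O(m^{-2/3}(\log m)^{2/3})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $S$ is nonempty and $n$ is large. Let $c\leq1/2$ be the constant of Corollary \ref{cor:mult}, and set $\gamma=c/20$. Fix $x$ and nonzero $a_{1},\dots,a_{n}$. Call a vector \emph{popular} if it occurs at least $n^{9/10}$ times among the $a_{i}$, and let $u$ be the number of indices $i$ for which $a_{i}$ is not popular.

Suppose that $u>n^{1-\gamma}$. Condition on the signs of the popular vectors, and apply Corollary \ref{cor:mult} to the others. We get
$$\PP(x+X\in S)=O\big(n^{9c/10}u^{-1/2-c}\big)=O\big(n^{-1/2-c/10+\gamma(1/2+c)}\big)=O(n^{-1/2-\gamma}).$$

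Next, suppose that there are two popular vectors that are not rational multiples of each other. Condition on all signs except those of $m=\lceil n^{9/10}\rceil$ copies of each of the two. By Lemma \ref{lem:two}, the probability is $O(n^{-27/50})$, which is $O(n^{-1/2-\gamma})$ because $\gamma\leq1/40$.

In the remaining case, $u\leq n^{1-\gamma}$ and the popular vectors are rational multiples of each other. They are then integer multiples of a single vector $v$, which proves the second statement of the theorem. Condition on the signs of the $u$ other vectors. Now $x+X$ lies in a fixed translate of $\Z v$, which contains at most $\ap(S)$ points of $S$. By the theorem of Erd\H{o}s and (\ref{eq:binom}),
$$\PP(x+X\in S)\leq\ap(S)\sqrt{\frac{2}{\pi(n-u)}}=\ap(S)\sqrt{\frac{2}{\pi n}}+O(n^{-1/2-\gamma}).$$
This completes the upper bound on $\rho_{n}(S)$.

For the lower bound, choose $y$ and $v\neq0$ such that $S$ contains the points $y+t_{j}v$ for $\ap(S)$ distinct integers $t_{j}$. Let $a_{1}=\dots=a_{n}=v/2$ and $x=y+(n/2-\lfloor n/2\rfloor)v$. Then $x+X=y+t_{j}v$ exactly when $\lfloor n/2\rfloor+t_{j}$ of the signs are positive. Hence,
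$$\rho_{n}(S)\geq2^{-n}\sum_{j}\binom{n}{\lfloor n/2\rfloor+t_{j}}=\ap(S)\sqrt{\frac{2}{\pi n}}+O(n^{-3/2}).\qedhere$$
\end{proof}

\section{Distinct vectors}\label{sect:distinct}

If the $a_{i}$ are distinct, then Corollary \ref{cor:mult} gives the bound $O(n^{-1/2-c})$, where $c$ depends on $S$ and our proof makes it very small. When $S$ is a point, the correct order is $n^{-3/2}$, by a theorem of S\'{a}rk\"{o}zy and Szemer\'{e}di \cite{SS}. That bound does not extend to curved sets.

\begin{claim}\label{claim:sphere}
Let $d\geq2$ and let $S$ be the unit sphere in $\R^{d}$. For every $n$, there are distinct nonzero vectors $a_{1},\dots,a_{n}$ and a point $x$ such that $\PP(x+X\in S)=\Omega_{d}(n^{-1-2/d})$.
\end{claim}

\begin{proof}
Take $n$ distinct nonzero integer vectors of length $O(n^{1/d})$. Then $|X|^{2}$ is an integer with expectation $\sum_{i}|a_{i}|^{2}=O(n^{1+2/d})$. By Markov's inequality, it takes some value $R^{2}$ with probability $\Omega(n^{-1-2/d})$. If $R>0$, divide all the vectors by $R$ and take $x=0$. If $R=0$, take any $x\in S$.
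\end{proof}

So no exponent larger than $1$ can work in all dimensions. We expect that this is the only limitation.

\begin{conjecture}
Let $S\subset\R^{d}$ be a definable set containing no line segment. There exists $C$ such that $\PP(x+X\in S)\leq C/n$ for every $x$ and all distinct nonzero $a_{1},\dots,a_{n}\in\R^{d}$.
\end{conjecture}

\end{document}
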